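\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\AF}{\mathcal{AF}_4}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Infinite antichains of matroids without spikes or swirls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35, 52C40}

\begin{abstract}
We construct an infinite antichain of matroids that have no minor isomorphic to $U_{2,5}$, $U_{3,5}$, a rank-$5$ spike, or a rank-$5$ swirl. The minors of these matroids form a class that is not well-quasi-ordered, although each of its subclasses of bounded branch-width is. The same construction gives two matroids with infinitely many intertwines that avoid all of the minors above. It also gives an infinite antichain of oriented matroids whose underlying matroids are representable over every field with at least four elements. The $3$-connected golden-mean matroids turn out to have infinitely many foundations.
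\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An \emph{antichain} is a set of matroids none of which is isomorphic to a minor of another. A class of matroids is \emph{well-quasi-ordered} if it contains no infinite antichain. For $r\geq4$, a rank-$r$ \emph{spike} is a rank-$r$ matroid whose ground set can be split into $r$ pairs so that the union of any two pairs is both a circuit and a cocircuit. A rank-$r$ \emph{swirl} is the frame matroid of a biased graph obtained from an $r$-cycle by doubling every edge, with all $2$-cycles unbalanced. Spikes and swirls need not be free or representable here. Each one of larger rank has one of rank $5$ as a minor.

Geelen, Gerards, and Whittle have announced that the matroids representable over a fixed finite field are well-quasi-ordered (see \cite{ggw14}). The same project \cite{ggw15} supplies the hypotheses under which Grace \cite{grace} described the highly connected members of several classes of quaternary matroids. Geelen \cite{geelen} asked how much of this theory survives when the finite field is replaced by a list of excluded minors.

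The familiar sources of trouble are long lines, their duals, spikes, and swirls. The standard infinite antichains either have arbitrarily long lines or colines as minors, or are built from spikes or swirls \cite{dfp,ggw02,oxley}. Free spikes are what Grace uses to show that his trichotomy for sets of fields needs its connectivity assumption. In the other direction, Geelen and Whittle \cite{gw} bounded the number of inequivalent representations by controlling these four kinds of structure. One might therefore hope that excluding all four restores well-quasi-ordering. It does not.

\begin{theorem}
\label{thm:antichain}
There is an infinite antichain $\{M_1,M_2,\ldots\}$ of $3$-connected matroids, none of which has a minor isomorphic to $U_{2,5}$, $U_{3,5}$, a rank-$5$ spike, or a rank-$5$ swirl.
\end{theorem}

Lines, colines, spikes, and swirls have branch-width at most $3$. The next theorem shows that the failure in Theorem \ref{thm:antichain} is not caused by some further antichain of bounded branch-width.

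\begin{theorem}
\label{thm:width}
Let $\mathcal M$ be the class of matroids isomorphic to minors of $M_1,M_2,\ldots$. Then $\mathcal M$ is not well-quasi-ordered, but for every $k$, the members of $\mathcal M$ with branch-width at most $k$ are well-quasi-ordered.
\end{theorem}

An \emph{intertwine} of $N_1$ and $N_2$ is a matroid that is minor-minimal with both an $N_1$-minor and an $N_2$-minor. Vertigan (see \cite{geelen}) and Bonin \cite{bonin} found pairs with infinitely many intertwines. A matroid $M$ is \emph{$N$-fragile} if there is no element $e$ for which both $M\backslash e$ and $M/e$ have an $N$-minor. The Bounded Canopy Conjecture (see \cite{mwvz}) asserts that, over a fixed finite field, the $N$-fragile matroids with an $N$-minor have bounded branch-width. Neither finiteness property follows from excluding our four kinds of minor.

\begin{theorem}
\label{thm:intertwine}
There are matroids $N_1$ and $N_2$ with an infinite set of intertwines, none of which has a minor isomorphic to $U_{2,5}$, $U_{3,5}$, a rank-$5$ spike, or a rank-$5$ swirl. These intertwines are $N_1$-fragile and have unbounded branch-width.
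\end{theorem}

The same phenomenon occurs inside Grace's classes once orientations are considered. Let $\AF$ be the class of matroids representable over every field with at least four elements. Its members are golden-mean, since the golden-mean matroids are those representable over both $\GF(4)$ and $\GF(5)$ \cite{pvz}.

\begin{theorem}
\label{thm:oriented}
There are $3$-connected matroids $H_1,H_2,\ldots$ in $\AF$, with no rank-$5$ spike or swirl as a minor, such that
\begin{enumerate}
\item[(i)] the $H_n$ have orientations that form an infinite antichain of oriented matroids, even when reorientation is allowed, and
\item[(ii)] the number of reorientation classes of orientations of $H_n$ tends to infinity.
\end{enumerate}
In particular, the $3$-connected members of $\AF$, and hence the $3$-connected golden-mean matroids, have infinitely many foundations in the sense of Baker and Lorscheid \cite{bl}.
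\end{theorem}

By contrast, every orientation of a ternary matroid comes from a dyadic matrix \cite{ls}, and a $3$-connected matroid has at most six inequivalent representations over $\GF(5)$ \cite{ovw}.

Several ingredients come from earlier work. Relaxing two complementary circuit-hyperplanes of a binary matroid is an idea of Kahn, who applied it to spikes (see \cite{oxley,ot}). DeVos, Funk, and Pivotto \cite{dfp} used the topology of plane graphs to build antichains of biased graphs. Our graphs are the classical pictures of two curves on a four-punctured sphere. The encoding by words in Section \ref{sec:width} is that of Petkov\v sek's letter graphs \cite{pet}, and Lozin, Razgon, and Zamaraev \cite{lrz} used a similar dichotomy for induced subgraphs. The new point is that four punctures are enough to support infinitely many isotopy classes of curves, but too few to support a rank-$5$ spike or swirl.

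Sections \ref{sec:prelim} and \ref{sec:lifts} set up the tools. The antichain is built in Section \ref{sec:antichain}, and Sections \ref{sec:intertwines}--\ref{sec:oriented} treat intertwines, branch-width, and orientations in turn. Section \ref{sec:summary} says what remains open.

\section{Preliminaries}
\label{sec:prelim}

We use the terminology of \cite{oxley} for matroids and of \cite{om} for oriented matroids. The following definition covers both spikes and swirls.

\begin{definition}
A \emph{necklace} is a rank-$5$ matroid whose ground set is partitioned into pairs $L_1,\ldots,L_5$, called \emph{legs}, such that $L_i\cup L_{i+1}$ is a circuit and a cocircuit for each $i$ modulo $5$.
\end{definition}

\begin{lemma}
\label{lem:necklace}
In a necklace, every circuit or cocircuit with at most four elements is the union of two legs. Every necklace is $3$-connected.
\end{lemma}

\begin{proof}
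Let $D$ be a circuit or cocircuit. If $D$ meets a leg in exactly one element, then by orthogonality it meets both neighboring legs. Moving outward in both directions, we see that either $D$ meets all five legs, or $D$ also contains two whole legs. Either way $|D|\geq5$. So if $|D|\leq4$, then $D$ is a union of legs. It is not a single leg, since each leg is properly contained in a circuit and in a cocircuit.

Now let $|A|\leq5$, and recall that $\lambda(A)=r(A)+r^*(A)-|A|$. If $|A|\leq3$, then $\lambda(A)=|A|$. If $|A|=4$, then $\lambda(A)\geq2$. If $|A|=5$ and $\lambda(A)\leq1$, then $r(A)=3$, so all five $4$-element subsets of $A$ are circuits. They cannot all be unions of legs.
\end{proof}

Relaxing a circuit-hyperplane $X$ raises the rank of $X$ by one and changes no other rank.

\begin{lemma}
\label{lem:relax}
Let $N$ be obtained from a binary matroid $N_0$ by relaxing a circuit-hyperplane $X$. Then $N$ is not isomorphic to $U_{2,5}$ or $U_{3,5}$. If $N$ is a necklace, then so is $N_0$.
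\end{lemma}

\begin{proof}
For $x\in X$ and $y\notin X$, the matroids $N\backslash x=N_0\backslash x$ and $N/y=N_0/y$ are binary. This rules out $U_{2,5}$ and $U_{3,5}$, respectively. If $N$ is a necklace, then $|X|=5$. Whether a $4$-element set is a circuit and a cocircuit depends only on the ranks of sets with at most four or at least six elements.
\end{proof}

We rely on two published well-quasi-ordering theorems.

\begin{theorem}[Higman \cite{higman}]
\label{thm:higman}
In any infinite sequence of finite words over a finite alphabet, some word is a subsequence of a later one.
\end{theorem}

\begin{theorem}[Geelen, Gerards, and Whittle \cite{ggw02}]
\label{thm:ggw}
For every $k$, the binary matroids of branch-width at most $k$ are well-quasi-ordered.
\end{theorem}

\section{Lifts of Plane Graphs}
\label{sec:lifts}

Fix four points $p_1,\ldots,p_4$ of the sphere, called \emph{marks}. Assign to them \emph{charges} $c_1,\ldots,c_4$ in a field, with $c_1+\cdots+c_4=0$. Let $G$ be a graph embedded in the sphere and avoiding the marks. The \emph{gain} of a directed cycle of $G$ is the total charge on its left.

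Gains come from edge weights. To see this, direct the edges, draw an arc from a base point to each mark, and give an edge the weight $\sum_i c_ik_i$, where $k_i$ is its signed number of crossings with the $i$th arc. With a suitable sign convention, the signed sum of the weights around a cycle is its gain.

\begin{definition}
The \emph{lift matrix} of $G$ is the signed incidence matrix of $G$ with the row of weights appended. Its vector matroid is denoted by $L(G)$.
\end{definition}

This is a lift matroid in the sense of Zaslavsky \cite{zas}, and the following facts are standard. A set is independent in $L(G)$ if and only if it contains no cycle, or contains exactly one cycle and that cycle has nonzero gain. We have $L(G)\backslash e=L(G\backslash e)$, and $L(G)/e=L(G/e)$ when $e$ is not a loop of $G$. Contracting a loop $e$ of nonzero gain gives the cycle matroid $M(G\backslash e)$. Hence every minor of $L(G)$ is $L(G')$ or $M(G')$ for some embedded minor $G'$ of $G$.

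\begin{lemma}
\label{lem:no-necklace}
No graphic matroid, and no matroid of the form $L(G)$, has a necklace as a minor.
\end{lemma}

\begin{proof}
Otherwise, some necklace $N$ is itself $M(G)$ or $L(G)$. Call a vertex \emph{active} if it meets a non-loop edge. The non-loop edges at an active vertex form the support of a row of the representing matrix, so they contain a cocircuit. By Lemma \ref{lem:necklace}, there are at least four of them. As $G$ has ten edges, it has at most five active vertices, and its incidence matrix has rank at most $4$.

Since $r(N)=5$, it follows that $N=L(G)$, and that there are exactly five active vertices, all in one component. Each meets exactly four edges, and there are no loops. The four edges at a vertex form a cocircuit, so they are the union of two legs. Thus the two edges of each leg have the same ends. Apart from isolated vertices, $G$ is a doubled $5$-cycle whose $2$-cycles are the legs.

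These five $2$-cycles bound five disjoint open disks. Each leg is independent, so each disk has nonzero charge. This is impossible with four marks.
\end{proof}

\section{The Antichain}
\label{sec:antichain}

Let $f_1=f_2=1,f_3,\ldots$ be the Fibonacci numbers. For $n\geq1$, put
\[a_n=f_{6n-1},\qquad b_n=f_{6n},\qquad \theta_n=a_n/b_n,\qquad \theta=\frac{\sqrt5-1}{2}.\]
We write $a$ and $b$ when $n$ is fixed. Then $b\geq8$ is even, and $a^2\equiv1\pmod b$ by Cassini's identity. The numbers $\theta_n$ decrease to $\theta$, and $\theta_n-\theta<1/b_n^2$.

Regard the circle $\T=\mathbb R/\mathbb Z$ as the equator of the sphere, bounding two disks $D_0$ and $D_1$. Consider the reflections
\[\rho_0(x)=-x\qquad\text{and}\qquad\rho_1(x)=\theta_n-x.\]

\begin{definition}
The vertices of the graph $G_n$ are the $2b$ odd multiples of $1/(4b)$ in $\T$. Its edge set is $P\cup Q$. The set $P$ consists of the arcs of $\T$ between consecutive vertices. For $i\in\{0,1\}$ and each pair of vertices $\{v,\rho_i(v)\}$, the set $Q$ contains an \emph{$i$-chord} joining them, drawn straight in $D_i$.
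\end{definition}

We identify each edge of $P$ with its midpoint, a multiple of $1/(2b)$. The chords cut each disk into $b-1$ quadrilaterals and two digons. Place the marks $p_1,p_2$ in the digons of $D_0$, and $p_3,p_4$ in those of $D_1$. Let $x_i\in P$ and $y_i\in Q$ be the edges of the digon containing $p_i$. Every chord separates the two marks in its disk.

\begin{lemma}
\label{lem:graph}
The graph $G_n$ is bipartite and has an automorphism that exchanges $P$ and $Q$. In particular, $P$ and $Q$ are Hamiltonian cycles. A cycle has an odd number of marks on each side if and only if it has an odd number of edges in $Q$.
\end{lemma}

\begin{proof}
For $k,l\in\mathbb Z/b\mathbb Z$, let $u_k=(4k+1)/(4b)$ and $v_l=-(4l+1)/(4b)$. These are all the vertices. The edges of $P$ are the pairs $u_kv_l$ with $l+k\in\{0,-1\}$, and the edges of $Q$ are the pairs $u_kv_l$ with $l-k\in\{0,-a\}$. Since $a^2\equiv1\pmod b$, the map given by $u_k\mapsto u_{-ak}$ and $v_l\mapsto v_{al}$ exchanges the two kinds of edge. For the last statement, sum over the faces on one side of the cycle. A quadrilateral has two edges in $Q$, and a digon has one.
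\end{proof}

Give every mark the charge $1\in\GF(2)$, and let $B_n$ be the resulting binary matroid $L(G_n)$. It has rank $2b$. The gain of a cycle is the parity of its number of edges in $Q$, so $P$ is a circuit-hyperplane of $B_n$. Since all cycles have even length, the automorphism in Lemma \ref{lem:graph} preserves gains. Hence $Q$ is a circuit-hyperplane too.

\begin{definition}
The matroid $M_n$ is obtained from $B_n$ by relaxing both $P$ and $Q$. For nonempty sets $X\subseteq P$ and $Y\subseteq Q$, the matroid $R_n(X,Y)$ is obtained from $B_n/(P-X)\backslash(Q-Y)$ by relaxing its circuit-hyperplane $X$.
\end{definition}

\begin{lemma}
\label{lem:3conn}
Let $M$ be a matroid whose ground set is the union of two disjoint bases $P$ and $Q$. If $(P-x)\cup y$ is a basis for all $x\in P$ and $y\in Q$, then $M$ is $3$-connected. In particular, $M_n$ is $3$-connected.
\end{lemma}

\begin{proof}
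Let $(A,A')$ be a partition of the ground set. If both parts meet both $P$ and $Q$, then $r(A)\geq|A\cap P|+1$ and $r(A')\geq|A'\cap P|+1$, so $\lambda(A)\geq2$. Otherwise one part, say $A$, lies in $P$ or in $Q$. Then $A$ is independent and $A'$ is spanning, so $\lambda(A)=|A|$.
\end{proof}

\begin{lemma}
\label{lem:minors}
Let $N=M_n/C\backslash D$ be a proper minor of $M_n$.
\begin{enumerate}
\item[(i)] Suppose that $C\subseteq P$ and $D\subseteq Q$, or that $C\subseteq Q$ and $D\subseteq P$. Then $N$ consists of loops, consists of coloops, or is isomorphic to some $R_n(X,Y)$.
\item[(ii)] In all other cases, $N=B_n/C\backslash D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matroid $N$ is determined by the ranks of the sets that contain $C$ and avoid $D$. In case (ii), neither $P$ nor $Q$ is such a set. In case (i), we may assume by symmetry that $C\subseteq P$ and $D\subseteq Q$. Then $P$ is such a set, and $Q$ is not because $C\cup D\neq\emptyset$. If $C=P$, then $N$ consists of loops. If $D=Q$, then $N$ consists of coloops. Otherwise $N=R_n(P-C,Q-D)$.
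\end{proof}

Let $A_1$ and $A_2$ be obtained from $U_{2,4}$ by adding one element in parallel and in series, respectively. Put $Z=\{x_1,x_2,y_1,y_3,y_4\}$.

\begin{lemma}
\label{lem:witness}
We have $M_n/(P-Z)\backslash(Q-Z)\cong A_1$ and $M_n/(Q-Z)\backslash(P-Z)\cong A_2$.
\end{lemma}

\begin{proof}
In the first minor of $G_n$, the edges $x_1,x_2,y_1$ join the same two vertices, and $y_3,y_4$ are loops of gain $1$. The corresponding minor of $B_n$ has rank $2$, with parallel classes $\{x_1,x_2\}$, $\{y_1\}$, and $\{y_3,y_4\}$. Relaxing $\{x_1,x_2\}$ gives $A_1$.

In the second minor of $G_n$, the set $\{y_1,y_3,y_4\}$ is a triangle of gain $0$, the pair $\{x_1,y_1\}$ is a cycle of gain $1$, and $x_2$ is a loop of gain $1$. After the triangle is relaxed, $\{y_3,y_4\}$ is still a series pair, and contracting $y_4$ gives $U_{2,4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antichain}]
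Call a matroid \emph{nearly binary} if its rank function differs from that of some binary matroid on at most one set. By Lemma \ref{lem:minors}, every proper minor of $M_n$ is nearly binary.

The first minor in Lemma \ref{lem:witness} is determined by the ranks of the sets between $P-Z$ and $P\cup Z$. The second is determined by the ranks of the sets between $Q-Z$ and $Q\cup Z$. These two families are disjoint, and neither minor is binary. So $M_n$ is not nearly binary. Since the $M_n$ have different sizes, they form an antichain.

They are $3$-connected by Lemma \ref{lem:3conn}. By Lemmas \ref{lem:minors}, \ref{lem:relax}, and \ref{lem:no-necklace}, none has $U_{2,5}$, $U_{3,5}$, or a necklace as a minor.
\end{proof}

\begin{lemma}
\label{lem:grid}
The branch-width of $M_n$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
Fix $k$. Since $\theta$ is irrational, there is a point $z\in\T$ from which alternate applications of $x\mapsto-x$ and $x\mapsto\theta-x$ produce distinct points. Let $J_1$ be a short arc around $z$, and put $J_2=\rho_0(J_1)$, $J_3=\rho_1(J_2)$, and so on. If $J_1$ is short enough and $n$ is large enough, then $J_1,\ldots,J_k$ are disjoint and $J_1$ contains $k$ consecutive vertices of $G_n$.

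Take these vertices and their successive images, the edges of $P$ that join them within each arc, and the chords between consecutive arcs. They form a $k\times k$ grid. Each square has two edges in $Q$, so every cycle in the grid has gain $0$. The grid contains neither $P$ nor $Q$, so its cycle matroid is a restriction of $M_n$. Cycle matroids of grids have unbounded branch-width \cite{hm}.
\end{proof}

\section{Intertwines}
\label{sec:intertwines}

Let $K=M(K_{13})$, which has rank $12$ and $78$ elements. We use copies of $K$ to label the elements of $Z$.

\begin{lemma}
\label{lem:clique}
The matroid $M_n$ has no $K$-minor.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:minors}, $B_n$ has a minor that is $K$ or has $K$ as a relaxation. That minor is simple, with rank $12$ and $78$ elements. It is $M(G')$ or $L(G')$ for a planar graph $G'$ whose cycle matroid has rank at most $12$. Such a graph has at most $36$ parallel classes of non-loop edges. Since the field is $\GF(2)$, simplicity allows at most two edges in each class and at most one loop. This gives at most $73$ elements.
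\end{proof}

\begin{definition}
For $i\in\{1,2\}$, let $N_i$ be obtained from $A_i$ by taking the $2$-sum with a copy of $K$ at each of its five elements. Let $M_n^+$ be obtained from $M_n$ by taking the $2$-sum with a copy of $K$ at each element of $Z$. The $77$ elements that remain from one copy of $K$ form a \emph{block}.
\end{definition}

We use two standard facts about $2$-sums. Each part of a $2$-sum is isomorphic to a minor that uses all of its elements other than the basepoint. Conversely, let $N$ be a $3$-connected minor of a $2$-sum, with at least four elements. Then all but at most one element of $N$ lie in a single part, and $N$ is isomorphic to a minor of that part.

\begin{lemma}
\label{lem:unique}
We have $M_n^+/C\backslash D\cong N_1$ if and only if $(C,D)=(P-Z,Q-Z)$. We have $M_n^+/C\backslash D\cong N_2$ if and only if $(C,D)=(Q-Z,P-Z)$.
\end{lemma}

\begin{proof}
These choices work by Lemma \ref{lem:witness}. Conversely, let $N=M_n^+/C\backslash D$ be isomorphic to $N_1$ or $N_2$. Each block $S$ of $N$, together with one more element, is the ground set of a $K$-minor. By Lemma \ref{lem:clique}, $77$ of those $78$ elements form a block $S'$ of $M_n^+$. Thus $S'\subseteq E(N)$ and $|S\cap S'|\geq76$, so distinct blocks $S$ give distinct blocks $S'$. Counting elements shows that $E(N)$ is the union of the five blocks of $M_n^+$. That is, $(C,D)$ partitions $E(M_n)-Z$.

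Now $N$ is obtained from $M_n/C\backslash D$ by parallel connections with copies of $K$, followed by deletion of $Z$. As $N$ is not binary, neither is $M_n/C\backslash D$. By Lemma \ref{lem:minors}, $(C,D)$ is one of the two stated pairs. Since $N_1$ and $N_2$ have different ranks, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intertwine}]
By Lemma \ref{lem:unique}, $M_n^+$ has both an $N_1$-minor and an $N_2$-minor, and removing an element of a block destroys both. Every other element must be deleted to obtain one of them and contracted to obtain the other. So $M_n^+$ is an intertwine and is $N_1$-fragile. It has an $M_n$-minor, so its branch-width tends to infinity by Lemma \ref{lem:grid}.

Finally, $U_{2,5}$, $U_{3,5}$, and all necklaces are $3$-connected. None is a minor of $M_n$ or of $K$, so none is a minor of $M_n^+$.
\end{proof}

\section{Minors of Bounded Branch-Width}
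\label{sec:width}

We show that the matroids $R_n(X,Y)$ are well-quasi-ordered, with no restriction on their width. If $X$ and $Y$ are spread over the whole circle, then $R_n(X,Y)$ contains every small member of the family. If they leave a gap, then $R_n(X,Y)$ is described by a word over a bounded alphabet.

The ends of a chord $y$ cut $\T$ into two arcs, and so split $X$ into two sets. Let $X_y$ be either of them. The cycle space of $B_n/(P-X)\backslash(Q-Y)$ is spanned by $X$ and the sets $(X_y\cup y)\mathbin\triangle(X_{y'}\cup y')$ with $y,y'\in Y$. Hence $R_n(X,Y)$ is determined by these splits. In particular:
\begin{itemize}
\item[$(*)$] If there are injections $X\to X'$ and $Y\to Y'$ that preserve the splits, then $R_n(X,Y)$ is isomorphic to a minor of $R_{n'}(X',Y')$.
\end{itemize}

\begin{definition}
A pair $(X,Y)$ in $G_n$ is \emph{$\varepsilon$-dense} if every open arc of length $\varepsilon$ contains a point of $X$, an end of a $0$-chord in $Y$, and an end of a $1$-chord in $Y$.
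\end{definition}

\begin{lemma}
\label{lem:dense}
Let $n\geq m$, let $\varepsilon=1/(32b_m)$, and let $(X,Y)$ be $\varepsilon$-dense in $G_n$. Then there are $X'\subseteq X$ and $Y'\subseteq Y$ such that $G_n/(P-X')\backslash(Q-Y')$ is isomorphic to $G_m$. The isomorphism takes $X'$ to the equator of $G_m$ and takes $i$-chords to $i$-chords.
\end{lemma}

\begin{proof}
Write $b=b_m$, so that $|\theta_n-\theta_m|<1/b^2\leq1/(8b)$. Form $X'$ by choosing a point of $X$ within $\varepsilon$ of each multiple of $1/(2b)$. The points of $X'$ cut $\T$ into arcs, one for each vertex $v$ of $G_m$. The arc for $v$ contains every point at distance less than $1/(4b)-\varepsilon$ from $v$.

For each $i$-chord $uv$ of $G_m$, choose an $i$-chord in $Y$ with one end within $\varepsilon$ of $u$. Its other end is within $\varepsilon+1/(8b)$ of $v$. Since $\varepsilon+1/(8b)<1/(4b)-\varepsilon$, its ends lie in the arcs for $u$ and $v$. Let $Y'$ be the set of chosen chords.
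\end{proof}

\begin{lemma}
\label{lem:words}
For each $\varepsilon\in(0,1)$ there are an integer $n_0$ and a finite alphabet with the following property. Each pair $(X,Y)$ of nonempty sets in $G_n$ that has $n\geq n_0$ and is not $\varepsilon$-dense can be assigned a word, so that if the word of $(X,Y)$ in $G_n$ is a subsequence of the word of $(X',Y')$ in $G_{n'}$, then $R_n(X,Y)$ is isomorphic to a minor of $R_{n'}(X',Y')$.
\end{lemma}

\begin{proof}
Choose $k$ so that $\{j\theta:0\leq j<k\}$ meets every open arc of length $\varepsilon/2$. Choose $n_0$ so that $\{j\theta_n:0\leq j<k\}$ meets every open arc of length $\varepsilon$ whenever $n\geq n_0$.

Given $(X,Y)$, there are an open arc $J$ of length $\varepsilon$ and an index $i$ such that $J$ contains no point of $X$, or $J$ contains no end of an $i$-chord in $Y$. Define a graph $\Gamma$ whose vertex set is all of $\T$. Join every $x$ to $\rho_{1-i}(x)$. Join $x$ to $\rho_i(x)$ when neither point lies in $J$.

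If the two reflections are applied alternately to $x$, then every second point belongs to a progression with difference $\pm\theta_n$. So we reach $J$ within $2k-2$ steps, after which we can take at most one more step in $\Gamma$. Let $W$ be the set of products of at most $2k$ of the reflections. Then the component of $x$ in $\Gamma$ has the form $\{g(x):g\in W_x\}$, where $W_x\subseteq W$ depends only on which of the points $g(x)$ with $g\in W$ lie in $J$.

Identify $\T$ with $[0,1)$, and let $t(x)$ be the least point in the component of $x$. Let $\Omega$ be the set of points $x$ such that
\begin{itemize}
\item $g(x)$ is $0$ or an endpoint of $J$, for some $g\in W$, or
\item $g(x)=h(x)$, for some rotation $g\in W$ and some reflection $h\in W$.
\end{itemize}
The size of $\Omega$ is bounded in terms of $k$. The \emph{pieces} are the points of $\Omega$ and the open intervals between them, numbered from left to right. Each piece is contained in $J$ or disjoint from it. On an open piece, $W_x$ is constant, each $g\in W$ is affine with slope $\pm1$, and no two of opposite slope take the same value. Therefore $t$ agrees there with a single member of $W$. In particular, $t$ is strictly monotone on each open piece.

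Next we extend $t$ to $Y$. If the ends of $y\in Y$ are adjacent in $\Gamma$, let $t(y)$ be their common $t$-value. Otherwise $y$ is an $i$-chord with an end in $J$, so $X\cap J=\emptyset$. In that case let $t(y)$ be the $t$-value of its end outside $J$, or $0$ if there is no such end. In both cases, if an end $u$ of $y$ shares a piece with a point of $X$, then $t(y)=t(u)$.

The letter of $x\in X$ records the number of its piece and whether $t$ is increasing there. The letter of a chord $y\in Y$ with ends $u<v$ records the numbers of the pieces containing $u$ and $v$. We use different letters for $X$ and for $Y$. The alphabet depends only on $k$. Form the word by listing the letters of $X\cup Y$ in order of $t$, breaking ties arbitrarily.

Let $x\in X$, and let $u$ be an end of $y\in Y$. Then $x\neq u$. If they lie in different pieces, the two letters determine whether $x<u$. If they lie in the same piece, then $t(y)=t(u)\neq t(x)$, so the letter of $x$ and the order of $x$ and $y$ in the word determine whether $x<u$. Thus the two letters and their order determine whether $x$ lies between the ends of $y$. An embedding of words therefore preserves the splits, and $(*)$ completes the proof.
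\end{proof}

\begin{lemma}
\label{lem:wqo}
The matroids $R_n(X,Y)$ are well-quasi-ordered.
\end{lemma}

\begin{proof}
Consider an infinite sequence with terms $R_{n_j}(X_j,Y_j)$. If some value of $n_j$ occurs infinitely often, then two terms are equal. So assume that $n_j\to\infty$. Put $m=n_1$ and $\varepsilon=1/(32b_m)$.

Suppose that some later pair with $n_j\geq m$ is $\varepsilon$-dense. By Lemma \ref{lem:dense} and $(*)$, the first term is isomorphic to a minor of the $j$th. Otherwise Lemma \ref{lem:words} applies to all but finitely many terms. Theorem \ref{thm:higman} then gives a term that is isomorphic to a minor of a later one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
The class $\mathcal M$ contains the antichain of Theorem \ref{thm:antichain}. By Lemma \ref{lem:minors}, each member of $\mathcal M$ is binary, or is isomorphic to some $R_n(X,Y)$ or some $M_n$. Consider those of branch-width at most $k$. The first kind are well-quasi-ordered by Theorem \ref{thm:ggw}, and the second by Lemma \ref{lem:wqo}. There are only finitely many of the third kind, by Lemma \ref{lem:grid}. A finite union of well-quasi-ordered classes is well-quasi-ordered.
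\end{proof}

\section{Orientations of Golden-Mean Matroids}
\label{sec:oriented}

We keep the graph $G_n$ and change the charges to
\[(c_1,c_2,c_3,c_4)=(\alpha,-1,-\alpha,1),\]
where $\alpha\notin\{0,1,-1\}$. A set of marks has total charge zero exactly when it is $\emptyset$, $\{p_1,p_3\}$, $\{p_2,p_4\}$, or the set of all four. So the matroid $H_n=L(G_n)$ depends on neither the field nor $\alpha$. Every field with at least four elements contains a suitable $\alpha$, so $H_n\in\AF$.

Call a cycle \emph{equatorial} if it separates $\{p_1,p_2\}$ from $\{p_3,p_4\}$. The cycle $P$ is equatorial. So is $Q$: one can pass from $p_1$ to $p_2$, or from $p_3$ to $p_4$, by crossing $b$ chords, and from the digon at $0$ to the digon at $a/(2b)$ by crossing $a$ chords. Here $b$ is even and $a$ is odd.

It follows that $P$ and $Q$ are bases of $H_n$. For $x\in P$ and $y\in Q$, the unique cycle in $(P-x)\cup y$ has an odd number of marks on each side, so this set is also a basis. By Lemmas \ref{lem:3conn} and \ref{lem:no-necklace}, $H_n$ is $3$-connected and has no necklace as a minor.

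Now take $\alpha=2\in\mathbb R$, and let $\chi$ be the chirotope of the lift matrix with one incidence row removed. Each basis $B$ of $H_n$ contains a unique cycle $C_B$.

\begin{definition}
A set $\cS$ of equatorial cycles is \emph{closed} if, whenever two equatorial cycles lie in a common theta subgraph, both or neither belong to $\cS$. For an ordered basis $B$, let $\chi_{\cS}(B)=-\chi(B)$ if $C_B\in\cS$, and let $\chi_{\cS}(B)=\chi(B)$ otherwise. On nonbases, $\chi_{\cS}$ is zero.
\end{definition}

\begin{lemma}
\label{lem:flip}
If $\cS$ is closed, then $\chi_{\cS}$ is a chirotope with underlying matroid $H_n$.
\end{lemma}

\begin{proof}
An alternating sign function supported on the bases of a matroid is a chirotope if it satisfies the three-term Grassmann--Pl\"ucker conditions \cite[Theorem 3.6.2]{om}. So it suffices to show that, for each independent set $I$ of size $r(H_n)-2$, the function $(e,f)\mapsto\chi_{\cS}(I,e,f)$ is realized by vectors in $\mathbb R^2$.

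If $I$ contains a cycle, then all bases containing $I$ have the same cycle, and the function agrees with that of $\chi$ up to a global sign. Otherwise $I$ is a forest and $G_n/I$ has two vertices. Direct all non-loop edges from the first vertex to the second. Up to a global sign, the contraction of $\chi$ is realized by vectors $(1,g_e)$ for the non-loop edges and $(0,g_f)$ for the loops. Changing the sign of the bases whose cycle comes from a loop $f$ amounts to negating $g_f$.

It remains to show that the signs of the differences $g_{e'}-g_e$, as modified by $\cS$, still come from a weak order on the non-loop edges. This can be checked on triples. Three such edges correspond to a theta subgraph of $G_n$. They cut the sphere into three regions, and the cyclic differences of their $g$-values are the charges of these regions. If no cycle of the theta is equatorial, then nothing changes. Otherwise, one region contains exactly $\{p_1,p_2\}$ or exactly $\{p_3,p_4\}$. There are two cases.

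Suppose first that the other two marks lie in the same region. The two edges bounding the empty region have equal $g$-values. Their comparisons with the third edge come from two equatorial cycles. Since $\cS$ is closed, both comparisons are reversed or neither is, and we still have a weak order.

Suppose instead that the other two marks lie in different regions. Their charges have opposite signs. So the edge between these regions has a $g$-value that is strictly above both of the others or strictly below both. Only the comparison between the other two edges can change, and either outcome gives a linear order.
\end{proof}

A theta subgraph containing $P$ consists of $P$ and one edge of $Q$. A theta subgraph containing $Q$ consists of $Q$ and one edge of $P$. In either case, Lemma \ref{lem:graph} shows that its other two cycles have an odd number of marks on each side. Thus $\{P,Q\}$ is closed. Let $O_n$ be the oriented matroid with chirotope $\chi_{\{P,Q\}}$. It differs from $\chi$ on just the two bases $P$ and $Q$.

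Call an oriented matroid \emph{nearly realizable} if its underlying matroid has a real representation whose determinant signs agree with its chirotope on all but at most one unordered basis. This property is preserved by isomorphism, reorientation, and taking minors.

\begin{lemma}
\label{lem:nearly}
Every proper minor of $O_n$ is nearly realizable, but $O_n$ is not.
\end{lemma}

\begin{proof}
Deleting or contracting any element discards one of the two complementary bases $P$ and $Q$. This proves the first assertion.

Let $U=\{x_1,y_1,\ldots,x_4,y_4\}$, and consider $H_n/(P-U)\backslash(Q-U)$. Its graph is a doubled $4$-cycle with a mark in each digon. For $I\subseteq\{1,2,3,4\}$, let $T_I$ contain $y_i$ for $i\in I$ and $x_i$ for $i\notin I$, ordered by index. The marks on one side of the cycle $T_I$ are indexed by $\{1,2\}\mathbin\triangle I$. Hence $T_{\{1,2\}}$ and $T_{\{3,4\}}$ are dependent, while $T_\emptyset$, $T_{\{1,2,3,4\}}$, $T_{\{1\}}$, and $T_{\{2,3,4\}}$ are bases.

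Take any real representation of this rank-$4$ minor. Any two of the lines spanned by the pairs $\{x_i,y_i\}$ are coplanar, and no three are. So the four lines pass through a common point $z$. Since the union of two pairs is a circuit, $z$ is none of the eight points. After scaling, each $y_i-x_i$ is a multiple of $z$. By multilinearity there are numbers $d_0,\ldots,d_4$ with
\[\det T_I=d_0+\sum_{i\in I}d_i.\]
The two dependent sets give $2d_0+d_1+d_2+d_3+d_4=0$. So complementary sets $I$ give opposite determinants, and
\[\det T_\emptyset\cdot\det T_{\{1,2,3,4\}}\cdot\det T_{\{1\}}\cdot\det T_{\{2,3,4\}}>0.\]
Each element occurs twice in this product, so the scaling did not affect its sign.

These four bases correspond to four bases of $H_n$ that contain $P-U$. On exactly one of them, namely $P$, the chirotope of $O_n$ differs from the realizable chirotope $\chi$. Therefore every real representation of $H_n$ disagrees with $O_n$ on some basis containing $P-U$. Since $Q$ is equatorial, the same argument with $P$ and $Q$ exchanged gives a disagreement on some basis containing $Q-U$. No basis contains both sets, as $4b-8>2b$.
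\end{proof}

\begin{lemma}
\label{lem:many}
For each $s$ and all sufficiently large $n$, the matroid $H_n$ has at least $2^{s-3}$ reorientation classes of orientations.
\end{lemma}

\begin{proof}
Isotopy here means isotopy in the sphere with the marks removed. Two equatorial cycles in a common theta are isotopic, since the third region of the theta has no marks. So every union of isotopy classes of equatorial cycles is closed.

If $n$ is large, then Lemma \ref{lem:dense} applies to the pair $(P,Q)$ for each $m\leq s$. In each arc between consecutive points of $X'$, there is one end of a $0$-chord of $Y'$ and one end of a $1$-chord of $Y'$. Join them along $P$. Since the chords of $G_m$ form a Hamiltonian cycle, this produces a cycle $C_m$ of $G_n$.

After a small isotopy, $C_m$ crosses the equator exactly $2b_m$ times. Every chord separates the two marks in its disk, so $C_m$ and the equator form no bigon without a mark. By the bigon criterion \cite[Proposition 1.7]{fm}, their geometric intersection number is $2b_m$. Hence $C_1,\ldots,C_s$ are pairwise non-isotopic, and none bounds a disk without marks. As $b_m$ is even, $p_1$ and $p_2$ lie on the same side of $C_m$, and so do $p_3$ and $p_4$. Thus $C_m$ is equatorial. By Lemma \ref{lem:flip}, we obtain $2^s$ distinct chirotopes $\chi_{\cS}$.

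Suppose that two of them differ by a reorientation $\sigma:E(H_n)\to\{1,-1\}$ and a global sign. They agree on every basis $(P-x)\cup y$ with $x\in P$ and $y\in Q$. So $\sigma(x)\sigma(y)$ is independent of $x$ and $y$, which means that $\sigma$ is constant on $P$ and on $Q$. There are four such functions and two global signs. Each reorientation class therefore contains at most eight of our chirotopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oriented}]
The properties of the underlying matroids were established at the start of this section. The $O_n$ have different sizes, so Lemma \ref{lem:nearly} gives (i). Lemma \ref{lem:many} gives (ii). The reorientation classes of orientations of a matroid are in bijection with the morphisms from its foundation to the sign hyperfield \cite{bl}. So matroids with isomorphic foundations have equally many classes, and the last assertion follows from (ii).
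\end{proof}

\section{Summary}
\label{sec:summary}

In a lift of a plane graph over a field, the gain of a cycle depends only on the marks it encloses. The axioms for matroids and oriented matroids are weaker: they allow non-isotopic cycles that enclose the same marks to be treated differently. With four marks, this freedom already produces antichains, infinite sets of intertwines, and unboundedly many orientations, without large spikes or swirls.

The method stops short of matroids representable over a field. The minor $M_n/(P-U)\backslash(Q-U)$ is a relaxation of $\mathrm{AG}(3,2)$, so no $M_n$ is representable, and no $O_n$ is realizable. Our results are therefore consistent with the announced theorem of Geelen, Gerards, and Whittle, and they neither prove nor contradict the hypotheses used in \cite{grace}. We do not know whether there is an infinite antichain of complex-representable matroids that omits a line, a coline, and all spikes and swirls of some fixed rank. By Theorem \ref{thm:antichain}, a proof that there is none would have to use the representation and not only the excluded minors.

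\end{document}
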